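\documentclass[letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\PPF}{PPF}

\title[Fixed Points, Cyclic Points, and Terminal Closers]{On Fixed Points, Cyclic Points, and Terminal Closers in Multiset Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases}: multiset permutation, fixed point, cyclic point, terminal closer, parking function, double counting}

\begin{document}

\begin{abstract}
Buchanan, Burghart, Wagner, and Yin used a Pr\"ufer code to show that the set of cyclic points and the set of terminal closers are equidistributed over the permutations of any multiset. We prove their theorem by one double count, based on the fact that the permutations of a nonempty set have one fixed point on average. The proof uses neither an encoding of trees nor induction. The enumeration of mappings, parking functions, and prime parking functions by cycle type follows.
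\end{abstract}

\maketitle

\section{Introduction}
Write $[n]=\{1,\dots,n\}$, and regard a word $w=(w_1,\dots,w_n)\in[n]^n$ also as the mapping $i\mapsto w_i$. We are concerned with three notions:
\begin{itemize}
\item For a multiset $M$ of $n$ elements of $[n]$, the set $S_M$ of \emph{permutations of $M$} consists of the words whose letters, with multiplicity, form $M$.
\item A \emph{cyclic point} of $w$ is an $i\in[n]$ that returns to itself under iteration of $w$. These points form the set $\Cyc(w)$.
\item The \emph{terminal closers} of $w$ are the letters of the longest prefix of $w$ in which no letter repeats.
\end{itemize}

The central result of Buchanan, Burghart, Wagner, and Yin \cite[Theorem 5]{BBWY} is that, for every $M$ and every set $S$, the words in $S_M$ whose cyclic points form $S$ are in bijection with those whose terminal closers form $S$. Our purpose is to give a simpler proof.

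The earlier proofs we know of encode the trees attached to the cycles. The proof in \cite{BBWY} deletes leaves one at a time and relies on Pr\"ufer's code \cite{Prufer} for bijectivity. Schulte-Geers \cite[Section 7.3]{SG} had used the same tool for the number of cyclic points. The theorem also follows from the rearrangement of Foata and Fuchs \cite{FF}, in the forest form given by Addario-Berry et al.\ \cite{AB}, who regard it as the simplest known proof of Cayley's formula. There one cuts a forest into paths, concatenates them, and checks that the forest can be rebuilt. Other short proofs of Cayley's formula include the bijection of Joyal \cite{Joyal} and the exploration of a uniform random mapping by Chapuy and Perarnau \cite{CP}.

Closest to our argument is the work of Hao, He, Li, and Wu \cite[Lemma 2.1]{HHLW}. For certain random maps with independent values, they find the probability of a cycle by strong induction, and remark that the answer equals the expected number of fixed points. We prove such an equality directly for multiset permutations, whose values are dependent, and make it the starting point. The ingredients are familiar. That a mapping may be permuted freely on its cyclic points is classical, and also underlies \cite[Lemma 1]{BBWY}. Counting fixed points by symmetry of coordinates appears in Paguyo \cite{Paguyo} and in Rubey and Yin \cite{RY}. What we add is that these two facts alone give the theorem.

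Section \ref{sec:multi} contains the complete proof, in Lemma \ref{lm:fixed} and Theorem \ref{thm:main}. Sections \ref{sec:mp}, \ref{sec:parking}, and \ref{sec:prime} deduce the cycle type formulas for mappings, parking functions, and prime parking functions; for the last two we follow \cite{BBWY}. We do not revisit the asymptotic analysis that \cite{BBWY} builds on these formulas.

The idea is to count the words that have \emph{too many} cyclic points. Take $w\in S_M$ uniformly at random subject to $w(S)=S$, and fix a position $v\notin S$. In probabilistic terms, the proof reads
\[
\mathbb P\bigl(\Cyc(w)\ne S\bigr)
=\sum_{x\notin S}\mathbb P(w_x=x)
=\sum_{x\notin S}\mathbb P(w_v=x)
=\mathbb P(w_v\notin S).
\]
The trees are never examined, so there is no code to construct or invert.

\section{Multiset permutations}\label{sec:multi}
Throughout this section we fix $M$ and a set $S\subseteq[n]$, and put
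\[
\Omega=\{w\in S_M : w(S)=S\}.
\]
Sums over $x\notin S$ run over $[n]\setminus S$.

\subsection{Cyclic points}
The set $C=\Cyc(w)$ has two properties: $w$ permutes $C$, and the iterates of every point reach $C$. These properties determine $C$, since the first makes every point of $C$ cyclic, and the two together prevent a point outside $C$ from returning to itself. Neither property depends on which permutation $w$ induces on $C$. Hence
\begin{equation}\label{eq:free}
\text{rearranging the entries at positions in $\Cyc(w)$ preserves $\Cyc(w)$.}
\end{equation}

\begin{lemma}\label{lm:fixed}
We have
\[
\#\{w\in\Omega:\Cyc(w)\neq S\}=\sum_{x\notin S}\#\{w\in\Omega: w_x=x\}.
\]
\end{lemma}

\begin{proof}
A word $w\in\Omega$ permutes $S$, so $S\subseteq\Cyc(w)$ and $w$ also permutes $D=\Cyc(w)\setminus S$. All fixed points outside $S$ lie in $D$. Place two words of $\Omega$ in the same class if they have the same set $D$ and agree at all positions outside $D$. By \eqref{eq:free}, a class contains exactly one word for each permutation of $D$.

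Let $d=|D|$. If $d=0$, the class contributes nothing to either side. If $d\geq1$, it contributes $d!$ to the left side and $d\cdot(d-1)!$ to the right side, because each point of $D$ is fixed by $(d-1)!$ permutations of $D$.
\end{proof}

\subsection{Terminal closers}
It remains to move the fixed points to a common position.

\begin{theorem}[{\cite[Theorem 5]{BBWY}}]\label{thm:main}
There is a bijection between the words in $S_M$ whose set of cyclic points is $S$ and the words in $S_M$ whose set of terminal closers is $S$.
\end{theorem}

\begin{proof}
If $S=[n]$, both conditions say that all letters are distinct. Otherwise let $v=\min([n]\setminus S)$. For $x\notin S$, exchanging the entries at positions $x$ and $v$ is a bijection of $\Omega$. So Lemma \ref{lm:fixed} gives
\[
\#\{w\in\Omega:\Cyc(w)\neq S\}
=\sum_{x\notin S}\#\{w\in\Omega: w_v=x\}
=\#\{w\in\Omega: w_v\notin S\}.
\]
Every $w\in S_M$ with $\Cyc(w)=S$ lies in $\Omega$. Taking complements in $\Omega$, we get
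\[
\#\{w\in S_M:\Cyc(w)=S\}=\#\{w\in S_M: w(S)=S,\ w_v\in S\}.
\]
Now list the entries at positions in $S$ first and the other entries after them, each group in its original order. This bijection of $S_M$ carries the set on the right onto the set of words that begin with the elements of $S$ in some order, followed by a letter of $S$. These are exactly the words whose set of terminal closers is $S$.
\end{proof}

\begin{example}\label{ex}
Let $M=\{1,1,2,3\}$ and $S=\{1\}$, so that $v=2$. The six words of $\Omega$ are as follows.
\[
\begin{array}{c|cccccc}
w&1123&1312&1132&1213&1231&1321\\ \hline
D&\varnothing&\varnothing&\{3\}&\{2\}&\{2,3\}&\{2,3\}\\
\#\{x\notin S:w_x=x\}&0&0&1&1&2&0
\end{array}
\]
Four words have $D\neq\varnothing$, the last row sums to four, and four words have $w_2\notin S$. This leaves $1123$ and $1312$ with $1$ as the only cyclic point, and $1123$ and $1132$ with $1$ as the only terminal closer.
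\end{example}

\begin{remark}
The proof also yields an explicit bijection, should one be wanted. For $S\ne[n]$, let $B=\{w\in\Omega:\Cyc(w)\ne S\}$ and $B'=\{w\in\Omega:w_v\notin S\}$. Given $w\in B$, put $m=\min D$ and $x=w_m$. Exchange the entries at positions $m$ and $x$, then those at positions $x$ and $v$, and call the result $\varphi(w)$.

The first exchange produces a word with a marked fixed point $x\notin S$. It preserves $D$ and $m$ by \eqref{eq:free}, so every such marked word of $\Omega$ arises exactly once. The second exchange matches the marked words with $B'$, the mark being recorded at position $v$. Thus $\varphi\colon B\to B'$ is a bijection.

Starting from a word of $\Omega\setminus B'$, apply $\varphi$ until the word leaves $B$. No word repeats, since $\varphi$ is injective and the starting word is not in its image. The process therefore stops, and iterating $\varphi^{-1}$ in the same way inverts it. This is the usual passage to complements, a basic case of the involution principle \cite{GM}. The resulting bijection $\Omega\setminus B'\to\Omega\setminus B$ is a relative of Joyal's \cite{Joyal}, and together with the final reordering in the proof it realizes Theorem \ref{thm:main}. In Example \ref{ex} it fixes $1123$ and sends $1132$ to $1312$.
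\end{remark}

The \emph{cycle type} of $w$ is that of the permutation it induces on $\Cyc(w)$. For a partition $\lambda=(1^{k_1},2^{k_2},\dots)$ of $k$, written $\lambda\vdash k$, put $z_\lambda=\prod_i i^{k_i}k_i!$. By Cauchy's formula, a $k$-element set has $k!/z_\lambda$ permutations of cycle type $\lambda$. For a set $F$ of words, let $t(F,k)$ count its members with exactly $k$ terminal closers.

\begin{corollary}\label{cor:type}
Let $F\subseteq[n]^n$ be closed under rearranging entries, and let $\lambda\vdash k$. Then exactly $t(F,k)/z_\lambda$ words in $F$ have cycle type $\lambda$.
\end{corollary}

\begin{proof}
Sum Theorem \ref{thm:main} over all $M$ with $S_M\subseteq F$ and all $S$ of size $k$. This shows that $t(F,k)$ words in $F$ have exactly $k$ cyclic points. By \eqref{eq:free} they split into classes of size $k!$, each realizing every permutation of its set of cyclic points once. In each class, the proportion of words of cycle type $\lambda$ is $1/z_\lambda$.
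\end{proof}

\section{Mappings and permutations}\label{sec:mp}
For $1\le k<n$, a word of length $n$ with $k$ terminal closers consists of $k$ distinct letters, a repetition of one of them, and $n-k-1$ arbitrary letters. Over any alphabet $[N]$, therefore,
\begin{equation}\label{eq:words}
t([N]^n,k)=k!\binom Nk\,k\,N^{n-k-1}.
\end{equation}
The case $N=n$ recovers a classical count.

\begin{theorem}
For $\lambda\vdash k$ with $1\le k\le n$, the number of mappings $[n]\to[n]$ of cycle type $\lambda$ is
\[
\frac{k!}{z_\lambda}\binom nk\,k\,n^{n-k-1}.
\]
\end{theorem}

\begin{proof}
Apply Corollary \ref{cor:type} to $F=[n]^n$. For $k<n$ use \eqref{eq:words}. For $k=n$, the words with $n$ terminal closers are the $n!$ permutations of $[n]$.
\end{proof}

\section{Parking functions}\label{sec:parking}
A word of $n$ positive integers is a \emph{parking function} if, for each $j\in[n]$, at least $j$ of its entries are at most $j$. The set $\PF_n\subseteq[n]^n$ of these words is closed under rearranging entries. We use Pollak's lemma (see \cite{FR}): among the $n+1$ words obtained from any word in $[n+1]^n$ by adding a constant to all entries modulo $n+1$, exactly one is a parking function.

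Paguyo and Yin \cite{PY} counted parking functions by their number of cyclic points. The refinement by cycle type is as follows.

\begin{theorem}[{\cite[Theorem 19]{BBWY}}]\label{thm:parking}
For $\lambda\vdash k$, the number of words in $\PF_n$ of cycle type $\lambda$ is $n!/z_\lambda$ if $k=n$, and
\[
\frac{k!}{z_\lambda}\binom{n+1}{k}\,k\,(n+1)^{n-k-2}
\qquad\text{if }1\le k<n.
\]
\end{theorem}

\begin{proof}
All permutations of $[n]$ are parking functions, so $t(\PF_n,n)=n!$. Let $k<n$. Adding a constant modulo $n+1$ does not change the number of terminal closers, so Pollak's lemma gives $t(\PF_n,k)=t([n+1]^n,k)/(n+1)$. Now apply \eqref{eq:words} and Corollary \ref{cor:type}.
\end{proof}

\section{Prime parking functions}\label{sec:prime}
Let $n\ge2$. A parking function is \emph{prime} if, for each $j\in[n-1]$, more than $j$ of its entries are at most $j$. The set $\PPF_n\subseteq[n-1]^n$ of these words is again closed under rearranging entries. Pollak's lemma has the following analogue, due to Kalikow (see \cite[pages 141--142]{Stanley}): among the $n-1$ words obtained from any word in $[n-1]^n$ by adding a constant to all entries modulo $n-1$, exactly one is a prime parking function.

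\begin{theorem}[{\cite[Theorem 25]{BBWY}}]
For $\lambda\vdash k$ with $1\le k\le n-1$, the number of words in $\PPF_n$ of cycle type $\lambda$ is
\[
\frac{k!}{z_\lambda}\binom{n-1}{k}\,k\,(n-1)^{n-k-2}.
\]
\end{theorem}

\begin{proof}
As for Theorem \ref{thm:parking}, Kalikow's lemma gives $t(\PPF_n,k)=t([n-1]^n,k)/(n-1)$, and we conclude by \eqref{eq:words} and Corollary \ref{cor:type}.
\end{proof}

\end{document}
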